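\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\tc}{\theta_{\rm c}}
\newcommand{\Hs}{H_{\rm sh}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title[Exact Multiplicity for Supersonic Flow past a Cone]{Exact Multiplicity and Critical Angles for\\ Supersonic Flow past a Circular Cone\\ for the Full Euler and Potential Flow Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the axisymmetric self-similar flows produced by a uniform supersonic stream past a circular cone, for the full Euler equations and for potential flow, with no restriction on the Mach number, the cone angle, or the adiabatic exponent. There is a detachment angle such that the problem has exactly two solutions below it, one at it, and none above it. The strong solution is subsonic everywhere behind its shock. The weak solution is supersonic, mixed, or subsonic, and these configurations are separated by two uniquely determined sonic angles. All three critical angles increase strictly with the Mach number of the incoming flow. This proves the classical description of the problem by Busemann's apple curve, which was obtained by graphical and numerical integration. The main step is to show that every critical point of the cone angle, as a function of the shock angle, is a nondegenerate maximum. For this purpose, we derive a barrier estimate for the linearized Taylor--Maccoll equation and use it to carry a convexity property of the mass flux from the shock to the cone.
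\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the steady supersonic flow of a polytropic gas past a circular cone in $\mathbb R^3$. The flow is governed either by the full Euler equations:
\begin{equation}\label{euler}
\begin{cases}
\,{\rm div}(\rho\mathbf u)=0\,,\\
\,{\rm div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0\,,\\
\,{\rm div}\big(\rho\mathbf u(\frac12|\mathbf u|^2+\frac{c^2}{\gamma-1})\big)=0\,,
\end{cases}
\qquad c^2=\frac{\gamma p}{\rho}\,,\quad\gamma>1\,,
\end{equation}
or by the equations of potential flow:
\begin{equation}\label{pot}
{\rm div}(\rho\mathbf u)=0\,,\quad{\rm curl}\,\mathbf u=0\,,\quad
\frac12|\mathbf u|^2+\int_1^\rho s^{\gamma-2}\,\dd s={\rm const.}\,,\qquad c^2=\rho^{\gamma-1}\,,\quad\gamma\ge1\,.
\end{equation}
Here $\rho$, $p$, $\mathbf u$, and $c$ are the density, pressure, velocity, and sound speed. A uniform stream of speed $q_\infty$ and Mach number $M_\infty>1$ meets the solid cone $\{\theta\le\tc\}$, where $\theta$ is the angle measured from the direction of the stream and $\tc\in(0,\frac\pi2)$. We ask how many self-similar flows there are for given $(M_\infty,\tc)$, and where they are supersonic.

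The problem goes back to Busemann \cite{Bu} in 1929 and Taylor--Maccoll \cite{TM} in 1933. One prescribes a conical shock $\{\theta=\beta\}$ and integrates an ordinary differential equation (ODE) towards the axis, until the velocity becomes tangential to a cone $\{\theta=\Theta(\beta)\}$. The final velocities trace out the \emph{apple curve}. Its computed shape (see Hantzsche--Wendt \cite{HW} and Courant--Friedrichs \cite{CF}) is the basis of the standard description of the problem: there are two solutions, a weak one and a strong one, if $\tc$ is less than a critical angle, and none if $\tc$ exceeds it.

These solutions are the background states in the theory of flows past perturbed cones. We refer to S.~Chen \cite{SC} for local solutions, to Lien--Liu \cite{LL}, Chen--Xin--Yin \cite{CXY}, Li--Witt--Yin \cite{LWY}, and Chen--Kuang--Zhang \cite{CKZ} for global supersonic solutions, and to Chen--Fang \cite{CFa} and Xu--Yin \cite{XY} for transonic shocks. In this literature, the global shape of the apple curve is quoted from \cite{CF}, and detailed information on the background state is derived in asymptotic regimes, chiefly that of large $M_\infty$. For \eqref{euler}, Li--Qu--Su--Yuan \cite{LQSY} obtained solutions for a given cone from the continuity of $\Theta$, and studied their hypersonic limit. Weng--Yuan \cite{WY} treated more general self-similar incoming flows, and pointed out that the number of solutions for a given cone remains undetermined in their setting. We are not aware of an earlier proof of the exact count over the whole range $M_\infty>1$ for either \eqref{euler} or \eqref{pot}.

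The corresponding problem for a planar wedge is algebraic and is well understood; see Chen--Feldman \cite[Chapter 7]{CFe} and the account in Elling \cite{El}. In their work on the two-dimensional Riemann problem with four shocks, Chen--Cliffe--Huang--Liu--Wang \cite[Lemma 2.5]{CCHLW} used the density ratio across the shock as a parameter to prove that the detachment and sonic angles of planar potential flow increase strictly with the upstream Mach number. They deduced that the critical angles of their problem are unique, and classified its configurations by means of these angles.

In this paper we carry that idea over to the cone. We prove that there are three uniquely determined angles
\[
0<\theta^{\rm b}(M_\infty)<\theta^{\rm s}(M_\infty)<\theta^{\rm d}(M_\infty)\,,
\]
at which, respectively, the weak solution becomes sonic on the body, becomes sonic behind the shock, and merges with the strong solution. There are exactly two solutions for $\tc<\theta^{\rm d}$, and all three angles increase strictly with $M_\infty$.

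The new difficulty is that $\Theta$ is defined only through a nonlinear, nonautonomous ODE. Shooting gives at least two solutions for $\tc<\max\Theta$, but does not exclude oscillations of $\Theta$. We extend the density ratio to a variable $z$ in the whole layer between the shock and the cone. With this variable, the linearized equation reduces to Riccati equations that have explicit barriers for all $\gamma$ and $M_\infty$. The barriers show that the layer is subsonic at every critical point of $\Theta$. We then regard the mass flux through each cone $\{\theta={\rm const.}\}$ as a function of the radial velocity, as $\beta$ varies. At a critical point of $\Theta$, its second derivative is positive at the shock and remains positive up to the body. This gives $\Theta''<0$, so that there is only one critical point. Counting solutions by showing that all folds turn in the same direction is a known strategy for semilinear boundary value problems; see Korman--Li--Ouyang \cite{KLO}. The mass flux is also used as a coordinate, for planar flows and for a different purpose, in \cite{El}.

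Section \ref{S2} contains the formulation of the problem and the three main theorems. The linearized equation is analyzed in Section \ref{S3}. In Section \ref{S4}, we prove the convexity property and count the solutions. Section \ref{S5} treats the sonic angles and the dependence on $M_\infty$. Two auxiliary lemmas are proved in Appendix \ref{SA}.

\section{The Cone Problem and Main Theorems}\label{S2}
Throughout the paper, we fix one of the systems \eqref{euler} and \eqref{pot}, and write $g:=\frac{\gamma+1}2\ge1$.

\subsection{Mathematical formulation}
We consider axisymmetric flows without swirl that depend only on $\theta$. Let $u$ be the axial velocity and $v$ the velocity away from the axis, and set
\[
U:=u\cos\theta+v\sin\theta\,,\qquad N:=u\sin\theta-v\cos\theta\,,\qquad q:=\sqrt{U^2+N^2}\,,\qquad m:=\frac{N^2}{c^2}\,.
\]
Thus $U$ is the velocity along the rays from the vertex, and $N$ is the velocity across the cones $\{\theta={\rm const.}\}$ towards the body.

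\begin{definition}[Admissible solutions]\label{adm}
A flow as above is an admissible solution for $(M_\infty,\tc)$ if the following hold{\rm:}
\begin{enumerate}[{\rm(i)}]
\item The interval $[\tc,\pi]$ splits into finitely many intervals, on each of which the flow is a solution of class $C^1$ up to the endpoints, with $\rho,c>0$.
\item Each discontinuity satisfies the Rankine--Hugoniot conditions, and the density increases across it in the direction of the flow.
\item The flow coincides with the incoming stream for $\theta>\frac\pi2$.
\item $N(\tc)=0$, and both one-sided limits of $N$ are positive at each point of $(\tc,\pi)$.
\end{enumerate}
\end{definition}

The positivity in (iv) rules out, for \eqref{euler}, a cone of gas at rest around the body, which would amount to a change of $\tc$.

Where $N\neq0$, the entropy is constant on intervals of smoothness, and $c^2+\frac{\gamma-1}2q^2$ is constant, also across shocks. We choose the unit of velocity so that
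\begin{equation}\label{bern}
c^2=1-\frac{\gamma-1}2q^2\,.
\end{equation}
Then $q_\infty$ is a smooth function of $M_\infty$ with positive derivative, and the flow is subsonic if and only if $gq^2<1$. Define $\varrho:=c^{2/(\gamma-1)}$ if $\gamma>1$, and $\varrho:=\exp(-\frac12q^2)$ if $\gamma=1$. This is a function of $(U,N)$ satisfying
\begin{equation}\label{drho}
c^2=\varrho^{\gamma-1}\,,\qquad \varrho^{\gamma-2}\,\dd\varrho+U\,\dd U+N\,\dd N=0\,.
\end{equation}
On each interval of smoothness, $\rho$ is a constant multiple of $\varrho$. The radial momentum equation (or irrotationality) and the conservation of mass become
\begin{equation}\label{mass}
U'=-N\,,\qquad(\varrho N)'=2\varrho U-\varrho N\cot\theta\,,
\end{equation}
where $'=\frac{\dd}{\dd\theta}$. By \eqref{drho}, this is the Taylor--Maccoll system:
\begin{equation}\label{TM}
U'=-N\,,\qquad N'=U+R\,,\qquad(1-m)R=U-N\cot\theta=\frac v{\sin\theta}\,.
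\end{equation}
It is the same for both models and does not contain $M_\infty$. It implies that
\begin{equation}\label{uv}
u'=R\sin\theta\,,\qquad v'=-R\cos\theta\,,\qquad(q^2)'=2NR\,,\qquad(c^2-N^2)'=-2N(U+gR)\,.
\end{equation}

Wherever $\theta<\frac\pi2$, $m<1$, and $U,N,v>0$, we use the variables
\begin{equation}\label{vars}
X:=\frac m{1-m}\,,\quad z:=\frac{N\cot\theta}U\,,\quad a:=\frac{c^2-N^2}{U^2}\,,\quad r:=\frac RU=(1-z)(1+X)\,,\quad k:=gX(1-z)\,.
\end{equation}
Note that $1-z=\frac v{U\sin\theta}\in(0,1)$, $m(1+X)=X$, and $aX=\frac{N^2}{U^2}$. The flow is subsonic if and only if $a>1$. A dot denotes the derivative
\[
\dot F:=\frac NU\,F'\,,
\]
which has the sign of $F'$. From \eqref{drho}--\eqref{uv},
\begin{equation}\label{dots}
\begin{gathered}
\frac{\dot U}U=-aX\,,\qquad\frac{\dot N}N=1+r\,,\qquad\frac{\dot\varrho}\varrho=-mr\,,\qquad\frac{\dot v}v=-z(1+X)\,,\\
\frac{\dot X}X=2(1+X)+2r(1+gX)\,,\qquad\dot z=(1-z)\big(z(2+X)-aX\big)\,.
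\end{gathered}
\end{equation}
Consequently, $k$ and $E:=\frac{v\sin\theta}{\sqrt{c^2-N^2}}$ are increasing functions of $\theta$:
\begin{equation}\label{kE}
\frac{\dot k}k=aX+X+2(1+X)k+(1-z)(4+3X)\,,\qquad\frac{\dot E}E=X(1-z+gr)\,.
\end{equation}

\subsection{Shock relations and the apple curve}
At a shock, let $m_\infty$ and $m$ be the upstream and downstream values of $\frac{N^2}{c^2}$, and let $z\in(0,1)$ be the ratio of the upstream density to the downstream density. The next lemma collects what we need from the jump conditions. Its proof is in Appendix \ref{SA}.

\begin{lemma}\label{shock}
At every shock, $m_\infty>1$. The ratio $z$ is a smooth function of $m_\infty\in(1,\infty)$ with negative derivative, $z\to1$ as $m_\infty\to1$, and $m$ is a smooth function of $z$. Moreover,
\begin{enumerate}[{\rm(i)}]
\item $0<m\le z$ and $gX(1-z)\le z$, with equality in the latter for \eqref{euler}{\rm;}
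\item $0<\frac{\dd\ln m}{\dd\ln z}<\frac2{1-z^2}${\rm;}
\item $\sigma:=-\frac{2z}{1-z}\frac{\dd\ln z}{\dd\ln m_\infty}>0$ satisfies $z(2+X+\sigma)=(1+X)(\Hs+m)$, where
\[
\Hs:=m(1+z)\ \text{ for \eqref{euler}}\,,\qquad\Hs:=2z\ \text{ for \eqref{pot}}\,;
\]
\item $m(1+z)\le\Hs\le2z$, $\,z\sigma\le X(1+z)$, and $\Hs/z$ is a nondecreasing function of $z$.
\end{enumerate}
\end{lemma}

Let $\mu:=\arcsin(M_\infty^{-1})$. For $\beta\in(\mu,\frac\pi2)$, the state behind a shock $\{\theta=\beta\}$ in the incoming stream is
\begin{equation}\label{data}
U(\beta)=q_\infty\cos\beta\,,\qquad N(\beta)=zq_\infty\sin\beta\,,\qquad\text{with }\,m_\infty=M_\infty^2\sin^2\beta\,.
\end{equation}
Hence the variable $z$ in \eqref{vars} equals the density ratio at the shock. The shock turns the flow through the angle $\alpha:=\beta-\arctan(z\tan\beta)>0$.

\begin{lemma}\label{layer}
The solution of \eqref{TM} and \eqref{data} extends, for decreasing $\theta$, up to a first zero $\Theta=\Theta(\beta,M_\infty)\in(\alpha,\beta)$ of $N$. The angle $\Theta$ and the surface speed $Q:=U(\Theta)$ are smooth in $(\beta,M_\infty)$, and
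\begin{enumerate}[{\rm(i)}]
\item $U,N,v,q'>0$, $\,m<1$, and $k<1$ on $(\Theta,\beta]${\rm;}
\item $\sin^4\Theta\le\frac{1-z(\beta)}{z(\beta)}${\rm;}
\item $(\Theta,Q)\to(0,q_\infty)$ as $\beta\to\mu$, and $\Theta\to0$ as $\beta\to\frac\pi2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof has two steps, of which the first is classical \cite{CF}.

\smallskip\textbf{1.} System \eqref{TM} is regular where $m<1$. At $\theta=\beta$, we have $U,N,v>0$ and $m<1$. Let $\theta$ decrease. By \eqref{TM}--\eqref{uv}, as long as $N>0$, the quantities $U$, $v$, and $c^2-N^2$ increase, while $u$ and $q$ decrease. Thus the solution stays in a compact subset of $\{m<1\}$, and $N<u(\beta)\sin\theta-v(\beta)\cos\theta$. The right-hand side vanishes at $\theta=\alpha$, so $N$ has a first zero $\Theta>\alpha$. Since $N'(\Theta)=2Q>0$, both $\Theta$ and $Q$ are smooth. Also, $k\le k(\beta)\le z(\beta)<1$ by \eqref{kE} and Lemma \ref{shock}(i). This proves (i).

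\smallskip\textbf{2.} We use $c\le1$, $Q>U(\beta)$, \eqref{kE}, and Lemma \ref{shock}(i). With $z$ and $X$ evaluated at the shock,
\[
q_\infty\cos\beta\,\sin^2\Theta\le E(\Theta)\le E(\beta)=\frac{(1-z)\sqrt X}z\sin\beta\cos\beta\le\Big(\frac{1-z}{gz}\Big)^{\frac12}\cos\beta\,.
\]
Since $gq_\infty^2>1$, this gives (ii), and hence $\Theta\to0$ as $\beta\to\mu$. From $u'=-v'\tan\theta$, we obtain
\[
q_\infty>Q\ge u(\Theta)\ge u(\beta)-Q\sin\Theta\tan\beta\,,
\]
so that $Q\to q_\infty$ as $\beta\to\mu$.

As $\beta\to\frac\pi2$, $(u,v)(\beta)$ tends to the subsonic state $(u_{\rm n},0)$ behind a normal shock. This is a constant solution with $m<1$ and $N=u_{\rm n}\sin\theta>0$ on $[\varepsilon,\frac\pi2]$, for any $\varepsilon>0$. By continuous dependence, $\Theta<\varepsilon$ for $\beta$ close to $\frac\pi2$.
\end{proof}

We call $[\Theta,\beta]$ the \emph{layer}. The apple curve is $\beta\mapsto Q\,(\cos\Theta,\sin\Theta)$. The following lemma, also proved in Appendix \ref{SA}, shows that it accounts for all solutions.

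\begin{lemma}\label{single}
The admissible solutions for $(M_\infty,\tc)$ are precisely the flows that equal the incoming stream for $\theta>\beta$ and the solution in {\rm Lemma \ref{layer}} for $\theta<\beta$, where $\beta\in(\mu,\frac\pi2)$ and $\Theta(\beta,M_\infty)=\tc$.
\end{lemma}

\subsection{Configurations and main theorems}
The first theorem gives the number of solutions. It is proved in \S\ref{S42}.

\begin{theorem}[Exact multiplicity]\label{T1}
For every $M_\infty>1$, there exists $\beta^{\rm d}\in(\mu,\frac\pi2)$ such that
\[
\partial_\beta\Theta>0\ \text{ on }(\mu,\beta^{\rm d})\,,\qquad\partial_\beta\Theta<0\ \text{ on }(\beta^{\rm d},\tfrac\pi2)\,,\qquad\partial_\beta^2\Theta<0\ \text{ at }\beta^{\rm d}\,.
\]
Let $\theta^{\rm d}:=\Theta(\beta^{\rm d},M_\infty)$. Then
\begin{enumerate}[{\rm(i)}]
\item for $\tc<\theta^{\rm d}$, there are exactly two admissible solutions, the weak one and the strong one, with shock angles $\beta^{\rm wk}<\beta^{\rm d}<\beta^{\rm sg}${\rm;}
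\item for $\tc=\theta^{\rm d}$, there is exactly one admissible solution{\rm;}
\item for $\tc>\theta^{\rm d}$, there is no admissible solution.
\end{enumerate}
\end{theorem}

The other two theorems describe the type of the flow and the dependence on the Mach number. They are proved in \S\ref{S51} and \S\ref{S52}.

\begin{theorem}[Classification of configurations]\label{T2}
For every $M_\infty>1$, there exist angles $0<\theta^{\rm b}<\theta^{\rm s}<\theta^{\rm d}$ such that the weak solution has the following structure{\rm:}

\smallskip\noindent{\rm\textbf{Case I.}} If $\tc<\theta^{\rm b}$, it is supersonic in the whole layer.

\smallskip\noindent{\rm\textbf{Case II.}} If $\theta^{\rm b}\le\tc\le\theta^{\rm s}$, it is sonic at exactly one angle in the layer, subsonic at smaller angles, and supersonic at larger ones. The sonic cone is the body if and only if $\tc=\theta^{\rm b}$, and is the shock if and only if $\tc=\theta^{\rm s}$.

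\smallskip\noindent{\rm\textbf{Case III.}} If $\theta^{\rm s}<\tc<\theta^{\rm d}$, it is subsonic in the whole layer.

\smallskip\noindent Every strong solution, as well as the solution for $\tc=\theta^{\rm d}$, is subsonic in the whole layer.
\end{theorem}

\begin{theorem}[Monotonicity of the critical angles]\label{T3}
The angles $\theta^{\rm b}$, $\theta^{\rm s}$, and $\theta^{\rm d}$ are smooth functions of $M_\infty\in(1,\infty)$ with positive derivatives, and tend to $0$ as $M_\infty\to1$. Furthermore,
\[
\lim_{M_\infty\to\infty}\theta^{\rm d}\le\arctan\sqrt{\tfrac{3\gamma+1}{\gamma-1}}\ \text{ for \eqref{euler}}\,,\qquad\lim_{M_\infty\to\infty}\theta^{\rm d}=\tfrac\pi2\ \text{ for \eqref{pot}}\,.
\]
The shock angle $\beta^{\rm wk}$ is strictly increasing in $\tc$ and strictly decreasing in $M_\infty$, and the opposite holds for $\beta^{\rm sg}$.
\end{theorem}

\begin{remark}
By {\rm Theorem \ref{T3}}, each cone with $\tc<\lim_{M_\infty\to\infty}\theta^{\rm d}$ has a single attachment Mach number{\rm:} an admissible solution exists if and only if $M_\infty$ is at least this number. Since $\Theta>\alpha$, the angle $\theta^{\rm d}$ exceeds the detachment angle for the wedge. The theorems concern axisymmetric self-similar solutions, and make no assertion about their stability.
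\end{remark}

\section{Estimates for the Linearized Flow}\label{S3}
Fix a solution from Lemma \ref{layer}. A \emph{variation} is a solution $(\delta U,\delta N)$ of the linearized system
\begin{equation}\label{lin}
\delta U'=-\delta N\,,\qquad\delta N'=\delta U+\delta R=(1+R_U)\,\delta U+R_N\,\delta N\qquad\text{on }[\Theta,\beta]\,.
\end{equation}
Here $\delta F:=F_U\,\delta U+F_N\,\delta N$ for a function $F(U,N,\theta)$. In particular,
\begin{equation}\label{dR}
(1-m)\,\delta R=\delta U-\cot\theta\,\delta N+R\,\delta m\,,\qquad
c^2\,\delta m=2N\,\delta N+(\gamma-1)m\,(U\delta U+N\delta N)\,,
\end{equation}
so that $R_U>0$. The solutions in Lemma \ref{layer} extend smoothly a little beyond both ends of the layer, and their derivatives with respect to $\beta$ or $M_\infty$ at fixed $\theta$ are variations.

\subsection{Riccati equations}
On a subinterval of $(\Theta,\beta]$ where $\delta U\,\delta N>0$, define
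\[
e:=\frac{\delta U/U}{\delta N/N}>0\,,\qquad G:=-\frac{\delta\varrho/\varrho}{\delta N/N}\,,\qquad P:=\frac{\delta(\varrho N)}{\delta U}\,,\qquad H:=\frac{NP}{\varrho U}\,,\qquad\Gamma:=\frac{2+(\gamma-1)G}{\gamma+1}\,.
\]
These quantities are unchanged when the variation is multiplied by a nonzero constant. By \eqref{drho},
\begin{equation}\label{alg}
G=m+\frac{U^2}{c^2}\,e=\frac{m(1+H)}{H+m}\,,\qquad H+m=\frac{am}e\,,\qquad\frac{\delta m}m=2g\Gamma\,\frac{\delta N}N\,.
\end{equation}
Thus $G>m$, and $H>0$ implies that $G<1$ and $\Gamma\le1$.

\begin{lemma}\label{ric}
With $f:=1-e$,
\begin{align}
&\dot f=f\big(aX-e(2+X)\big)+2e(1+X)k\Gamma\,,\label{ef}\\
&\frac N{\varrho U}\dot P=2X(a-1)+(1+X)H^2-(X+z)H\,,\label{eP}\\
&\dot H=X(a-1)(2+H)+2rH+(1+X)H^2\,.\label{eH}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{lin}--\eqref{alg} and $gXr=(1+X)k$,
\[
\frac NU\frac{\delta U'}{\delta U}=-\frac{aX}e\,,\qquad
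\frac NU\frac{\delta N'}{\delta N}=e+(1+X)(e-z)+2(1+X)k\Gamma\,.
\]
Using \eqref{dots} and $1+r+(1+X)z=2+X$, we find
\[
\frac{\dot e}e=aX-\frac{aX}e+(1-e)(2+X)-2(1+X)k\Gamma\,,
\]
which is \eqref{ef}. The linearization of \eqref{mass} gives $P'=2\varrho(1-\frac Ge)-P\cot\theta+\frac{NP}{Ue}$, that is,
\[
\frac N{\varrho U}\dot P=2aX-zH+\frac{aX}e(H-2G)\,.
\]
By \eqref{alg}, $\frac{aX}e=(1+X)(H+m)$ and $\frac{aX}eG=X(1+H)$. This gives \eqref{eP}. Finally, $\dot H=\frac N{\varrho U}\dot P+H(1+r+mr+aX)$ by \eqref{dots}, and \eqref{eH} follows since $1-z=(1-m)r$.
\end{proof}

\subsection{A barrier for the surface variation}
The \emph{surface variation} $\delta_0$ is defined by
\[
(\delta_0U,\delta_0N)=(1,0)\qquad\text{at }\theta=\Theta\,.
\]
It changes the surface speed and keeps the cone fixed. We write $e_0$ and $H_0$ for the corresponding functions $e$ and $H$.

\begin{proposition}\label{barrier}
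On $(\Theta,\beta]$, we have $\delta_0U>0$, $\delta_0N>0$, and $0<e_0<1$. If $0<H_0(\beta)\le2$, then
\begin{equation}\label{bar}
1-e_0<\frac{2k}{2+k}\qquad\text{on }(\Theta,\beta]\,.
\end{equation}
\end{proposition}

\begin{proof}
We omit the subscript $0$ and proceed in three steps. Let $I\subseteq(\Theta,\beta]$ be the largest interval with left endpoint $\Theta$ on which $\delta U>0$, and let $\theta_*$ be its right endpoint.

\smallskip\textbf{1.} Since $R_U>0$, \eqref{lin} gives $\delta N>0$ on $(\Theta,\theta_*]$. Hence $\delta m>0$ on $I$. Set $\Omega:=U\delta N-N\delta U=fU\delta N$. Then $\Omega'=U\delta R-R\,\delta U$, and \eqref{dR} gives
\begin{equation}\label{Om}
(1-m)\Omega'+\Omega\cot\theta=UR\,\delta m\,,\qquad\Omega(\Theta)=0\,.
\end{equation}
Therefore $\Omega>0$, that is, $0<e<1$ on $I$.

As $s:=\theta-\Theta\to0^+$, we have $U,R\to Q$, $N\sim2Qs$, and $\delta N\sim2s$. Thus $e\to1$, $\Gamma$ has a positive limit, and $m$ is asymptotic to a multiple of $s^2$. By \eqref{alg}, the right-hand side of \eqref{Om} is asymptotic to $2g\Gamma Qm$, so that $\Omega\sim\frac23g\Gamma Qms$. Since $k\sim gm$, we obtain
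\begin{equation}\label{asym}
\lim_{\theta\to\Theta}\frac fk=\frac13\lim_{\theta\to\Theta}\Gamma\,.
\end{equation}

\smallskip\textbf{2.} Let $\theta_1\in I$ satisfy $H(\theta_1)>0$. We claim that
\begin{equation}\label{psi}
\psi:=\frac1f-\frac1k>b\qquad\text{on }(\Theta,\theta_1]
\end{equation}
for $b=0$, and also for $b=\frac12$ if $H(\theta_1)\le2$.

At a zero of $H$ in $I$, \eqref{alg} gives $a=e<1$, so that $\dot H<0$ by \eqref{eH}. Hence $H>0$ and $\Gamma\le1$ on $(\Theta,\theta_1]$. By \eqref{asym}, $\psi\to\infty$ as $\theta\to\Theta$.

At a point where $H=2$, we have $\dot H=4(aX+r+1)>0$. Hence $H(\theta_1)\le2$ implies that $H\le2$ on $(\Theta,\theta_1]$, and then
\begin{equation}\label{aX}
aX=e(1+X)(H+m)\le2+3X\qquad\text{on }(\Theta,\theta_1]\,.
\end{equation}

Suppose that \eqref{psi} fails, and consider the smallest $\theta$ with $\psi=b$. At this point, $\dot\psi\le0$, $\frac kf=1+bk$, and $e\frac kf=1-(1-b)k$. By \eqref{ef} and $\Gamma\le1$,
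\[
\frac{\dot f}f\le aX+e\big(X+2bk(1+X)\big)\,,
\]
and therefore
\[
\frac kf\,\frac{\dot f}f\le(1+bk)aX+\big(1-(1-b)k\big)X+2bk(1+X)\,.
\]
By \eqref{kE}, $\frac{\dot k}k>aX+X+2(1+X)k$. Subtracting, we obtain
\[
k\dot\psi=\frac{\dot k}k-\frac kf\,\frac{\dot f}f>k\big((1-b)(2+3X)-b\,aX\big)\,.
\]
The right-hand side is positive for $b=0$, and is nonnegative for $b=\frac12$ by \eqref{aX}. This contradicts $\dot\psi\le0$.

\smallskip\textbf{3.} Suppose that $\delta U(\theta_*)=0$. Then $e\to0$ and $H\to\infty$ as $\theta\to\theta_*^-$. By \eqref{psi} with $b=0$, $f<k$ on $I$, so that $k(\theta_*)\ge1$. This contradicts Lemma \ref{layer}(i). Thus $I=(\Theta,\beta]$. Estimate \eqref{bar} is \eqref{psi} with $b=\frac12$ and $\theta_1=\beta$.
\end{proof}

\subsection{First variation of the cone angle}
For two variations, the Wronskian
\[
W(\delta_1,\delta_2):=\delta_1U\,\delta_2N-\delta_2U\,\delta_1N
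\]
satisfies $W'=R_NW$, so its sign is constant in the layer. Let $\delta$ be the derivative at fixed $\theta$ along a smooth curve of parameters $(\beta,M_\infty)$, and let $\delta\Theta$ and $\delta Q$ be the derivatives of $\Theta$ and $Q$ along this curve. Differentiating the identities $U(\Theta)=Q$ and $N(\Theta)=0$ gives
\begin{equation}\label{cone}
\delta U=\delta Q\,,\qquad\delta N=-2Q\,\delta\Theta\qquad\text{at }\theta=\Theta\,.
\end{equation}
We evaluate $W(\delta,\delta_0)$ at both ends of the layer and use $\delta_0N(\beta)>0$ to obtain
\begin{equation}\label{sign}
\sgn\delta\Theta=\sgn W(\delta,\delta_0)=\sgn\Big(\frac{\delta U}U-e_0\frac{\delta N}N\Big)\Big|_{\theta=\beta}\,.
\end{equation}

We now take $\delta=\partial_\beta$. For a quantity $F$ evaluated behind the shock, set $DF:=\frac NU\frac{\dd F}{\dd\beta}$, with $M_\infty$ fixed. By \eqref{data}, $D\ln m_\infty=2z$, and hence
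\begin{equation}\label{D}
\begin{gathered}
D\ln z=-(1-z)\sigma\,,\qquad D\ln U=-\frac{aX}z\,,\qquad D\ln N=z-(1-z)\sigma\,,\\
Dq^2=-2N^2\,\frac{1-z}z\,(1+z+z\sigma)<0\,.
\end{gathered}
\end{equation}
At the shock, $\frac NU\partial_\beta F=DF-\dot F$. With \eqref{dots}, this gives
\begin{equation}\label{db}
\frac NU\frac{\partial_\beta U}U=-\frac{aX(1-z)}z<0\,,\qquad\frac NU\frac{\partial_\beta N}N=-(1-z)(2+X+\sigma)<0\qquad\text{at }\theta=\beta\,.
\end{equation}
By Lemma \ref{shock}(iii) and \eqref{alg}, the variation $\partial_\beta$ therefore satisfies
\begin{equation}\label{esh}
e=e_{\rm sh}:=\frac{am}{\Hs+m}\,,\qquad H=\Hs\qquad\text{at }\theta=\beta\,,
\end{equation}
and \eqref{sign} becomes
\begin{equation}\label{signb}
\sgn\partial_\beta\Theta=\sgn\big(e_0(\beta)-e_{\rm sh}\big)\,.
\end{equation}

\begin{corollary}\label{crit}
If $\partial_\beta\Theta=0$, then $\partial_\beta$ is a negative multiple of $\delta_0$, and
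\begin{equation}\label{three}
a>1\,,\qquad e_0>1-k\,,\qquad H_0\le2z\qquad\text{on }(\Theta,\beta]\,.
\end{equation}
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{sign}, \eqref{db}, and Proposition \ref{barrier}. Thus $H_0(\beta)=\Hs\in(0,2)$, so that \eqref{bar} holds. In particular, $e_0>1-k$. At the shock, \eqref{bar} and Lemma \ref{shock}(i) and (iv) give
\[
a=e_0\Big(1+\frac{\Hs}m\Big)>\frac{2-k}{2+k}\,(2+z)\ge2-z>1\,.
\]
Since $q$ is largest at the shock, the whole layer is subsonic.

At a point where $H_0=2z$, \eqref{dots}, \eqref{eH}, and $a>1$ give
\[
\dot H_0>4zr+4(1+X)z^2=4z(1+X)>2z(2+X)>2\dot z\,.
\]
Since $H_0\le2z$ at $\theta=\beta$, it follows that $H_0\le2z$ on $(\Theta,\beta]$.
\end{proof}

\section{Convexity of the Mass Flux and Exact Multiplicity}\label{S4}

\subsection{Second variation of the cone angle}
In this section, $M_\infty$ is fixed.

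\begin{proposition}\label{fold}
If $\partial_\beta\Theta(\beta_0)=0$, then $\partial_\beta^2\Theta(\beta_0)<0$.
\end{proposition}

\begin{proof}
The proof consists of four steps. Write $\Theta_0:=\Theta(\beta_0)$.

\smallskip\textbf{1.} \emph{An equation for the second derivative of the mass flux.}
Let $j:=\varrho N$. Since $\partial_Nj=\varrho(1-m)>0$, we may use $(U,j)$ as coordinates on $\{m<1\}$ and write $N=\mathsf N(U,j)$ and $\varrho U=\mathsf F(U,j)$. By Corollary \ref{crit}, $\partial_\beta U<0$ on $[\Theta_0,\beta_0]$ when $\beta=\beta_0$. Hence the solutions with $\beta$ near $\beta_0$ satisfy $j=J(\theta,U)$, for a smooth function $J$ defined near the graph of $U(\,\cdot\,;\beta_0)$ over $[\Theta_0,\beta_0]$. By \eqref{mass},
\begin{equation}\label{J}
J_\theta-\mathsf N(U,J)J_U=2\mathsf F(U,J)-J\cot\theta\,.
\end{equation}
The derivative $J_U$ is the function $P$ of the variation $\partial_\beta$. Set $\kappa:=J_{UU}$. Differentiating \eqref{J} twice in $U$, we find that, along the solution with $\beta=\beta_0$,
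\begin{equation}\label{kappa}
\kappa'=A\kappa-S\,,\qquad S:=-2\,\mathsf d^2\mathsf F-P\,\mathsf d^2\mathsf N\,.
\end{equation}
Here $\mathsf d^2:=\partial_U^2+2P\partial_U\partial_j+P^2\partial_j^2$, and $A:=2\mathsf N_U+3P\mathsf N_j+2\mathsf F_j-\cot\theta$. Both $A$ and $S$ are continuous on $[\Theta_0,\beta_0]$.

\smallskip\textbf{2.} \emph{$S>0$ on $(\Theta_0,\beta_0]$.}
Fix a point of this interval, and write $e=e_0$ and $H=H_0$. We differentiate along the straight line $t\mapsto(U,j)+t\,eU(1,P)$ at $t=0$. Its direction is that of the variation, so that
\[
U_t=eU\,,\qquad N_t=N\,,\qquad\varrho_t=-G\varrho\,,\qquad U_{tt}=j_{tt}=0\,.
\]
With $Y:=-\varrho_{tt}/\varrho$, we obtain $N_{tt}=N(Y+2G)$ and $(\varrho U)_{tt}=-\varrho U(Y+2eG)$. Therefore,
\begin{equation}\label{Sform}
(eU)^2S=\varrho U\big((2-H)Y+2G(2e-H)\big)\,.
\end{equation}
Differentiating the identity $\varrho^{\gamma-2}\varrho_t+UU_t+NN_t=0$ gives
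\[
(1-m)Y=m+\frac{U^2}{c^2}e^2+2mG+(\gamma-2)G^2\,.
\]
The flow is subsonic by \eqref{three}. Thus, by \eqref{alg} and the Cauchy--Schwarz inequality,
\[
G^2\le\frac{q^2}{c^2}\Big(m+\frac{U^2}{c^2}e^2\Big)\le m+\frac{U^2}{c^2}e^2\,.
\]
Since $G>m$, it follows that $(1-m)Y\ge G\big(2m+(\gamma-1)G\big)\ge2gmG$, that is, $Y\ge2gXG$. Using $H\le2z$ and $e>1-k$ from \eqref{three}, we conclude that
\[
(2-H)Y+2G(2e-H)\ge4G(k+e-z)>4G(1-z)>0\,.
\]
By \eqref{Sform}, $S>0$.

\smallskip\textbf{3.} \emph{$\kappa>0$ at the shock.}
By \eqref{esh}, for $\beta$ near $\beta_0$,
\[
J_U(\beta,q_\infty\cos\beta)=P_{\rm sh}(\beta):=\varrho\,\frac{\Hs}z\cot\beta>0\,.
\]
We differentiate in $\beta$ and use $P'=J_{U\theta}-N\kappa$ to obtain
\begin{equation}\label{ksh}
(1-z)\,q_\infty\sin\beta_0\;\kappa=P'-\frac{\dd P_{\rm sh}}{\dd\beta}\qquad\text{at }\theta=\beta=\beta_0\,.
\end{equation}
By \eqref{eP}, $a>1$, and $\Hs\ge m(1+z)$,
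\[
\frac{\dot P}P=\frac{2X(a-1)}{\Hs}+(1+X)\Hs-X-z>-z\,.
\]
On the other hand, \eqref{drho}, \eqref{D}, and Lemma \ref{shock}(iv) give
\[
D\ln\varrho=\frac{m(1-z)}z(1+z+z\sigma)\le\frac{X(1-z^2)}z\,,\qquad D\ln\frac{\Hs}z\le0\,,\qquad D\ln\cot\beta=-z-\frac{aX}z\,.
\]
Hence $D\ln P_{\rm sh}\le-z+\frac Xz(1-z^2-a)<-z$. Thus $\dot P>DP_{\rm sh}$, and $\kappa(\beta_0)>0$ by \eqref{ksh}.

\smallskip\textbf{4.} By \eqref{kappa} and Step 2, $\kappa\exp(-\int A\,\dd\theta)$ is decreasing in $\theta$. With Step 3, this gives $\kappa(\Theta_0)>0$.

We now differentiate the identity $J(\Theta(\beta),Q(\beta))=0$ twice at $\beta_0$. At this point, $\partial_\beta\Theta=0$. Also, $J_U=0$ by \eqref{cone}, and $J_\theta=2\varrho Q$ by \eqref{J}. Therefore,
\[
2\varrho Q\,\partial_\beta^2\Theta=-\kappa(\Theta_0)\,(\partial_\beta Q)^2\,.
\]
Since $\partial_\beta Q=\partial_\beta U(\Theta_0)<0$, the right-hand side is negative.
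\end{proof}

\subsection{Proof of Theorem \ref{T1}: Exact multiplicity}\label{S42}
By Lemma \ref{layer}, $\Theta$ is smooth and positive on $(\mu,\frac\pi2)$ and tends to $0$ at both ends. It therefore attains its maximum at some $\beta^{\rm d}$. By Proposition \ref{fold}, every critical point is a nondegenerate local maximum. If there were two critical points, then $\Theta$ would have a local minimum between them, which is impossible. Thus $\beta^{\rm d}$ is the only critical point, and $\partial_\beta\Theta$ has the stated signs. The equation $\Theta(\beta)=\tc$ has two, one, or no roots according as $\tc<\theta^{\rm d}$, $\tc=\theta^{\rm d}$, or $\tc>\theta^{\rm d}$. By Lemma \ref{single}, these roots correspond bijectively to the admissible solutions. \qed

\section{Sonic Angles and Monotonicity of the Critical Angles}\label{S5}

\subsection{Proof of Theorem \ref{T2}: Classification of configurations}\label{S51}
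Let $q_{\rm sh}(\beta)$ be the speed behind the shock, and let $c_*:=g^{-1/2}$ be the sonic value of $q$. By \eqref{D}, $\partial_\beta q_{\rm sh}<0$. Moreover, $q_{\rm sh}\to q_\infty>c_*$ as $\beta\to\mu$, and $q_{\rm sh}(\beta^{\rm d})<c_*$ by Corollary \ref{crit}. Thus $q_{\rm sh}=c_*$ at exactly one angle $\beta^{\rm s}$, and $\beta^{\rm s}<\beta^{\rm d}$.

Let $\beta\le\beta^{\rm d}$. By Proposition \ref{barrier}, $\delta_0U>0$ in the layer. By \eqref{lin} and \eqref{sign},
\[
\Big(\frac{\partial_\beta U}{\delta_0U}\Big)'=\frac{W(\partial_\beta,\delta_0)}{(\delta_0U)^2}\ge0\,.
\]
The quotient $\partial_\beta U/\delta_0U$ is negative at the shock by \eqref{db}, and hence also at the cone. That is,
\begin{equation}\label{Qb}
\partial_\beta Q<0\qquad\text{on }(\mu,\beta^{\rm d}]\,.
\end{equation}
By Lemma \ref{layer}, $Q\to q_\infty$ as $\beta\to\mu$, and $Q(\beta^{\rm s})<q_{\rm sh}(\beta^{\rm s})=c_*$. Thus $Q=c_*$ at exactly one angle $\beta^{\rm b}\in(\mu,\beta^{\rm s})$.

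Set $\theta^{\rm b}:=\Theta(\beta^{\rm b})$ and $\theta^{\rm s}:=\Theta(\beta^{\rm s})$. Then $0<\theta^{\rm b}<\theta^{\rm s}<\theta^{\rm d}$ by Theorem \ref{T1}. Across the layer, $q$ increases strictly from $Q$ to $q_{\rm sh}$. Therefore, the layer is supersonic for $\beta<\beta^{\rm b}$, is as in Case II for $\beta^{\rm b}\le\beta\le\beta^{\rm s}$, and is subsonic for all $\beta>\beta^{\rm s}$. \qed

\subsection{Proof of Theorem \ref{T3}: Monotonicity of the critical angles}\label{S52}
By the implicit function theorem, Proposition \ref{fold}, \eqref{D}, and \eqref{Qb}, the angles $\beta^{\rm d}$, $\beta^{\rm s}$, and $\beta^{\rm b}$ are smooth in $M_\infty$. We use the following elementary fact, at $\theta=\beta$:
\begin{equation}\label{test}
\frac{\delta U}U>0\,\text{ and }\,\frac{\delta U}U>\frac{\delta N}N\quad\Longrightarrow\quad\frac{\delta U}U-\lambda\frac{\delta N}N>0\,\text{ for all }\lambda\in[0,1]\,.
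\end{equation}
Since $0<e_0<1$, the hypotheses of \eqref{test} imply that $\delta\Theta>0$, by \eqref{sign}. The proof now has four steps.

\smallskip\textbf{1.} \emph{The detachment angle.}
Let $\partial_M$ be the derivative in $M_\infty$ at fixed $\beta$. At the shock, $U=q_\infty\cos\beta$ and $\frac NU=z\tan\beta$, with $\partial_Mq_\infty>0$ and $\partial_Mz<0$. Thus $\partial_M$ satisfies the hypotheses of \eqref{test}, and $\partial_M\Theta>0$ for all $(\beta,M_\infty)$. In particular,
\[
\frac{\dd\theta^{\rm d}}{\dd M_\infty}=\partial_M\Theta(\beta^{\rm d},M_\infty)>0\,.
\]
The assertions on $\beta^{\rm wk}$ and $\beta^{\rm sg}$ follow by differentiating $\Theta(\beta,M_\infty)=\tc$.

\smallskip\textbf{2.} \emph{The sonic angle at the shock.}
As in \cite[Appendix A.1]{CCHLW}, we describe the curve $\beta=\beta^{\rm s}(M_\infty)$ through the density ratio. On this curve, the state behind the shock is $(U,N)=c_*(\cos\chi,\sin\chi)$, where
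\[
m=\sin^2\chi\,,\qquad\tan\chi=\sqrt X=z\tan\beta\,,\qquad gq_\infty^2=1+m(z^{-2}-1)\,.
\]
By Lemma \ref{shock}(ii), $m(z^{-2}-1)$ has a negative derivative in $z$, and $m$ has a positive one. Hence $z$, $m$, and $\chi$ have negative derivatives in $M_\infty$, and we may use $-\chi$ as the parameter. Differentiating $\tan\beta=z^{-1}\tan\chi$ and using Lemma \ref{shock}(ii) again, we find
\[
\omega:=\frac{\dd\beta}{\dd\chi}=\frac z{z^2+X}\Big(1+X-2\,\frac{\dd\ln z}{\dd\ln m}\Big)<z\,.
\]
Let $\delta$ be the derivative with respect to $-\chi$ at fixed $\theta$. At the shock, $\delta U=N+U'\omega$ and $\delta N=-U+N'\omega$. Therefore,
\[
\frac{\delta U}U=\sqrt X\,(1-\omega)>0\,,\qquad
\frac{\delta U}U-\frac{\delta N}N=\frac{1+X}{\sqrt X}\big(1-(2-z)\omega\big)>0\,,
\]
because $z(2-z)<1$. By \eqref{test}, $\frac{\dd\theta^{\rm s}}{\dd M_\infty}>0$.

\smallskip\textbf{3.} \emph{The sonic angle on the body.}
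Let $\beta=\beta^{\rm b}$. By \eqref{signb}, $0<e_{\rm sh}<e_0(\beta)<1$. Hence, by \eqref{db}, \eqref{test}, and Step 1,
\[
W(\partial_\beta,\partial_M)=-U\,\partial_\beta N\,\Big(\frac{\partial_MU}U-e_{\rm sh}\frac{\partial_MN}N\Big)>0\qquad\text{at the shock}\,.
\]
The same sign holds at the cone, where \eqref{cone} gives
\[
W(\partial_\beta,\partial_M)=-2Q\,\big(\partial_\beta Q\,\partial_M\Theta-\partial_MQ\,\partial_\beta\Theta\big)\,.
\]
Since $Q(\beta^{\rm b},M_\infty)\equiv c_*$, we conclude from \eqref{Qb} that
\[
\frac{\dd\theta^{\rm b}}{\dd M_\infty}=\frac{\partial_\beta Q\,\partial_M\Theta-\partial_MQ\,\partial_\beta\Theta}{\partial_\beta Q}>0\,.
\]

\smallskip\textbf{4.} \emph{The limits.}
As $M_\infty\to1$, $z(\beta)\to1$ uniformly in $\beta$, so that $\theta^{\rm d}\to0$ by Lemma \ref{layer}(ii). The same then holds for $\theta^{\rm b}$ and $\theta^{\rm s}$.

Let $M_\infty\to\infty$. For \eqref{pot} and any fixed $\beta<\frac\pi2$, we have $z\to0$ (see \S\ref{SA1}), and hence $\alpha\to\beta$. Since $\theta^{\rm d}>\alpha$, it follows that $\theta^{\rm d}\to\frac\pi2$.

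For \eqref{euler}, Lemma \ref{shock} and \eqref{esh} give $e_{\rm sh}=\frac a{2+z}$ and $a=gz(1-z)\tan^2\beta$. At $\beta^{\rm d}$, we have $e_{\rm sh}=e_0<1$, so that
\[
gz(1-z)\tan^2\beta^{\rm d}<2+z\,.
\]
Since $\beta^{\rm d}>\theta^{\rm d}$ stays away from $0$, \eqref{RH} shows that $z\to\frac{\gamma-1}{\gamma+1}$ and $g(1-z)\to1$. Thus $\limsup\tan^2\beta^{\rm d}\le\frac{3\gamma+1}{\gamma-1}$, which gives the bound for $\theta^{\rm d}$. \qed

\appendix
\section{Proofs of Lemmas \ref{shock} and \ref{single}}\label{SA}

\subsection{Proof of Lemma \ref{shock}: The shock relations}\label{SA1}
There are three steps.

\smallskip\textbf{1.} For \eqref{euler}, the normal shock relations \cite{CF} are
\begin{equation}\label{RH}
z=\frac{g-1}g+\frac1{g\,m_\infty}\,,\qquad m=\frac z{z+g(1-z)}\,.
\end{equation}
They give the initial assertions, as well as $m\le z$ and $gX(1-z)=z$. Moreover,
\[
0<\frac{\dd\ln m}{\dd\ln z}=\frac g{z+g(1-z)}<\frac1{1-z}<\frac2{1-z^2}\,,\qquad
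\sigma=\frac2{g(1-z)}-2=\frac{2X}z-2\,.
\]
Thus $z(2+X+\sigma)=X(2+z)$, and (i)--(iii) hold.

\smallskip\textbf{2.} For \eqref{pot}, the conservation of mass and the Bernoulli law give
\[
m=\frac{2z^2L}{1-z^2}\,,\qquad m_\infty=m\,z^{-\gamma-1}\,,\qquad\text{where }\,L:=\int_z^1s^{\gamma-2}\,\dd s\,.
\]
Let $t:=-\ln z$, so that $1-z\le t\le\sinh t=\frac{1-z^2}{2z}$. For $y\ge0$, the inequality $\tanh\frac y2\le\frac y2$ is equivalent to $1-\exp(-y)\le\frac y{1+y/2}$. We take $y=(\gamma-1)t$ if $\gamma>1$, and note that $L=t$ if $\gamma=1$. In both cases,
\[
L\le\frac t{1+(g-1)t}\le\frac{1-z^2}{2z\big(z+g(1-z)\big)}\,.
\]
Hence $m\le\frac z{z+g(1-z)}$, which implies (i). Using $z^{\gamma-1}=1-(\gamma-1)L$, we compute
\[
\frac{\dd\ln m}{\dd\ln z}=\frac2{1-z^2}-\frac{z^{\gamma-1}}L=\frac2{1-z^2}\Big(1-\frac1{m_\infty}\Big)\,,\qquad
\frac{\dd\ln m_\infty}{\dd\ln z}=-\frac{2z^2}{X(1-z^2)}\,.
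\]
Since $m_\infty\to1$ as $z\to1$ and $m_\infty\to\infty$ as $z\to0$, the initial assertions and (ii) follow. Also, $z\sigma=X(1+z)$, which is (iii).

\smallskip\textbf{3.} The bounds for $\Hs$ in (iv) follow from $m\le z<1$. By (iii), $\Hs\le2z$ is equivalent to $z\sigma\le X(1+z)$. Finally, $\Hs/z$ equals $\frac{1+z}{g-(g-1)z}$ for \eqref{euler} and $2$ for \eqref{pot}, and both are nondecreasing in $z$. \qed

\subsection{Proof of Lemma \ref{single}: Reduction to a single shock}
The flows described in the lemma are admissible by Lemma \ref{layer}. Conversely, take an admissible solution, and let $(\theta_0,\pi]$ be the largest interval on which it equals the incoming stream. Then $\tc<\theta_0\le\frac\pi2$. By Lemma \ref{shock}, a discontinuity can occur only where $m>1$ on the outer side. We distinguish two cases.

\smallskip\textbf{1.} Suppose that there is a shock at $\theta_0$, so that $\theta_0>\mu$. If $\theta_0=\frac\pi2$, the flow behind it is uniform and subsonic up to $\tc$, which contradicts $N(\tc)=0$. If $\theta_0<\frac\pi2$, the flow behind it is the solution in Lemma \ref{layer} with $\beta=\theta_0$, because $m<1$ along that solution excludes further shocks. Then $\tc=\Theta(\theta_0,M_\infty)$ by Definition \ref{adm}(iv).

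\smallskip\textbf{2.} Suppose that the flow is continuous at $\theta_0$. We show that this is impossible. By \eqref{uv} and the choice of $\theta_0$, $v$ does not vanish identically on any interval $(\theta_0-\varepsilon,\theta_0)$. Hence there are $\theta_2<\theta_1\le\theta_0$, in the interval of smoothness adjacent to $\theta_0$, such that $u>0$ on $[\theta_2,\theta_1]$, $v\ne0$ on $[\theta_2,\theta_1)$, and $v(\theta_1)=0$. By \eqref{TM}--\eqref{uv}, $m\ne1$ wherever $v\ne0$, and
\[
(1-m)v'=-v\cot\theta\,.
\]
If $m>1$ on $[\theta_2,\theta_1)$, then $|v|$ would increase with $\theta$. Thus $m<1$ there. Since $m=M_\infty^2>1$ at $\theta=\frac\pi2$, we also have $\theta_1<\frac\pi2$.

If $v<0$ on $[\theta_2,\theta_1)$, then $|v|$ and $u$ increase as $\theta$ decreases, as long as $m<1$. Hence $m$ cannot reach $1$, and no shock occurs. It follows that $u>0>v$ at $\tc$, which contradicts $N(\tc)=0$.

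If $v>0$ on $[\theta_2,\theta_1)$, then $E$ is positive and increasing there, by \eqref{kE}. By \eqref{uv}, $(c^2-N^2)'\le-2NU$, so that $c^2-N^2\ge C(\theta_1-\theta)$ for some $C>0$. Since $v=O(\theta_1-\theta)$, we obtain $E\to0$ as $\theta\to\theta_1$, which is again a contradiction. \qed

\end{document}
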